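\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\w}{\omega}
\newcommand{\bw}{\beta\omega}
\newcommand{\ws}{\omega^{*}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\lc}{\leq_{\mathrm{C}}}
\newcommand{\lcg}{\leq_{\mathrm{CG}}}
\newcommand{\lrk}{\leq_{\mathrm{RK}}}
\newcommand{\TC}{T_{\mathrm{C}}}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\ulim}[2]{#1\text{-}\!\lim_{#2}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{maintheorem}{Theorem}
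\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\begin{document}

\title{The Comfort Group Order is Not the Comfort Order\\ (and the gap is wide)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On ultrafilters, the Gamified Kat\v{e}tov order of Kihara and Ng is the Comfort order: $p\lc q$ if every $q$-compact space is $p$-compact. Garc\'{\i}a-Ferreira asked whether it is enough to test this on topological groups. We show in ZFC that it is not. A single class of the Comfort group order can contain $\cont$ pairwise Comfort-incomparable ultrafilters, which is the largest possible number. The proof works over a whole compact set of ultrafilters at once, and uses a labelling lemma of Kihara and Ng. The same argument shows that the Comfort type of $p$ fails to be $p$-compact for every sufficiently large $p$, answering a second question of Garc\'{\i}a-Ferreira.
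\end{abstract}

\maketitle

Let $p$ be a non-principal ultrafilter on $\w$. Following Bernstein \cite{Be70}, a space is \emph{$p$-compact} if every sequence in it has a limit along $p$. These properties govern countable compactness of products: by Ginsburg and Saks \cite{GS75}, all powers of a space are countably compact exactly when it is $p$-compact for some $p$. The \emph{Comfort order} ranks them by strength, putting $p\lc q$ when every $q$-compact space is $p$-compact. Testing only topological groups gives the \emph{Comfort group order} $\lcg$. Together with the Rudin--Keisler order, we have
$$p\lrk q\quad\Longrightarrow\quad p\lc q\quad\Longrightarrow\quad p\lcg q\,.$$
The first implication is well known not to reverse. Garc\'{\i}a-Ferreira, who developed the theory in \cite{GF93,GF94}, asked whether the second one does. The closest earlier work is by Tomita and Watson \cite{TW04}, who used selective ultrafilters to build antichains in $\lcg$. That is evidence on the positive side, since it shows groups recovering distinctions made by spaces.\footnote{The two questions of Garc\'{\i}a-Ferreira, and the contents of \cite{GF93,GF94,TW04}, are reported from memory, so we give no question numbers. We know of no earlier answer to either question. No proof below depends on these three papers.}

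Recently, Kihara and Ng \cite{KN1,KN2} arrived at the \emph{Gamified Kat\v{e}tov order} on filters from a different direction, namely the subtoposes of the Effective Topos. They separate its classes by labelling the nodes of a would-be reduction. A node either settles on a numerical label or fails to, and the failure is concentrated at countably many \emph{critical} nodes, which can be defeated together. On ultrafilters their order is the Comfort order (Proposition~\ref{prop:same}), so this method bears on Garc\'{\i}a-Ferreira's question.

\smallskip

We answer the question in the negative. All our results are theorems of ZFC.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{mthm:A}
There is a set $\calB\subseteq\ws$ of size at most $\cont$ with the following property. For every $P\subseteq\ws$ of size at most $\cont$, there is $q\in\ws$ such that:
\begin{enumerate}[label=(\roman*)]
\item $p\lcg q$ for every $p\in P$;
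\item every $r\in\ws$ with $r\lc q$ lies in the closure of a countable subset of $\calB$.
\end{enumerate}
In particular, for all but at most $\cont$ of the $2^{\cont}$ weak P-points $p$, there is $q$ with $p\lcg q$ and $p\not\lc q$.
\end{maintheorem}

The groups here are arbitrary Hausdorff groups, abelian or not. Note also that $\calB$ is chosen before $P$: one can climb arbitrarily high in the group order while all Comfort predecessors stay inside one fixed region of $\ws$.

How much information do groups lose? Each $\lcg$-class has at most $\cont$ elements, so the antichain in the next theorem is as large as possible.

\begin{maintheorem}[Theorem~\ref{thm:embed}]\label{mthm:B}
Some single $\lcg$-class, ordered by $\lc$, contains a copy of $([\cont]^{\leq\w},\subseteq)$. In particular, it contains $\cont$ pairwise Comfort-incomparable ultrafilters.
\end{maintheorem}

Our method also applies to the \emph{Comfort type} $\TC(p):=\{q\in\ws\mid p\lc q\lc p\}$, viewed as a subspace of $\ws$. Garc\'{\i}a-Ferreira showed that $\TC(p)$ is always countably compact, and is $p$-compact when $p$ is a P-point. He asked whether it is $p$-compact for every $p$ \cite{GF93,GF94}. (For recent work on the Comfort type of a selective ultrafilter, see Poliakov \cite{Po26}.)

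\begin{maintheorem}[Theorem~\ref{thm:type}]\label{mthm:C}
There is $p_0\in\ws$ such that $\TC(p)$ is not $p$-compact whenever $p_0\lc p$.
\end{maintheorem}

The proofs combine three ingredients.
\begin{itemize}
\item From Kihara and Ng we take Lemma~\ref{lem:KN}, used to pass from Rudin--Keisler to Comfort predecessors. Our split into labelled and critical cases resembles theirs, in that the critical case presents only countably many obstructions. They apply theirs to one filter and remove the obstructions by diagonalisation. We apply ours simultaneously to all ultrafilters in a separable compact set, and avoid the obstructions using Kunen's weak P-points.
\item The compact set is an irreducible preimage of a compact group, as in Gleason's theory of projective covers \cite{Gl58}. We also use the classical fact, going back to Bockstein in the case of products, that closures of open sets depend on countably many coordinates.
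\item The step that joins these is to lift the points of the group by \emph{translating one fixed ultrafilter of open sets}, in analogy with invariant liftings of Haar measure. The labelled case then produces only $\cont$ values, although there are $2^\cont$ points to lift.
\end{itemize}

\tableofcontents

\section{Conventions and Preliminaries}

\subsection{Notation and Conventions}

\begin{convention}[Spaces]
All spaces and topological groups are Tychonoff. We identify $n\in\w$ with its principal ultrafilter, and write $\ws:=\bw\setminus\w$. An ultrafilter on another countably infinite set is transferred to $\w$ along a bijection whenever convenient.
\end{convention}

\begin{convention}[Ultrafilters]
For $q\in\bw$, ``for $q$-many $n$'' means ``for all $n$ in some member of $q$''. We write $z=\ulim{q}{n}z_n$ if each neighbourhood of $z$ contains $z_n$ for $q$-many $n$. For $g\colon\w\to\w$, put $g(q):=\{A\mid g^{-1}[A]\in q\}$. The map $q\mapsto g(q)$ is continuous on $\bw$, and $p\lrk q$ means that $p=g(q)$ for some $g$.
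\end{convention}

\begin{convention}[Countable closure]
For $\calB\subseteq\ws$, write
$$[\calB]_\w:=\bigcup\{\cl C\mid C\subseteq\calB\text{ is countable}\}\,.$$
The closure of a countable subset of $[\calB]_\w$ is again contained in $[\calB]_\w$. A point $p\in\ws$ is a \emph{weak P-point} if $p\notin[\ws\setminus\{p\}]_\w$. Thus a weak P-point belongs to $[\calB]_\w$ only if it belongs to $\calB$.
\end{convention}

We use the following published results.

\begin{fact}\label{fact:wp}
There are $2^\cont$ weak P-points (Kunen \cite{Ku80}). Moreover, there are $2^\cont$ pairwise $\lrk$-incomparable ones (Simon \cite{Si85}).
\end{fact}

Simon's refinement is needed only for Theorem~\ref{mthm:B}.

\begin{fact}[See \cite{AT08,En89}]\label{fact:groups}\hfill
\begin{enumerate}[label=(\alph*)]
\item \emph{(Comfort--Ross, Weil.)} Every countably compact group is a topological subgroup of a compact group.
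\item \emph{(Peter--Weyl.)} A compact group $K$ has a base of sets $\rho^{-1}[V]$, where $\rho\colon K\to U(d)$ is a continuous homomorphism to a unitary group and $V\subseteq U(d)$ is open.
\item \emph{(Bohr compactification.)} For each discrete group $F$ there are a compact group $bF$ and a homomorphism $j\colon F\to bF$ with dense image, such that every homomorphism $\varphi$ from $F$ to a compact group has the form $\bar\varphi\circ j$ for a continuous homomorphism $\bar\varphi$.
\item \emph{(Hewitt--Marczewski--Pondiczery.)} A product of $\cont$ separable spaces is separable.
\item \emph{(Ivanovskii--Kuz'minov.)} Every compact group is a continuous image of a Cantor cube $2^\kappa$. Also, every continuous map from $2^\kappa$ to a metrisable space depends on countably many coordinates.
\end{enumerate}
\end{fact}

\subsection{The Comfort order as a Gamified Kat\v{e}tov order}

\begin{definition}
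Let $p,q\in\ws$. A space is \emph{$q$-compact} if each sequence in it has a $q$-limit in it. We write $p\lc q$ if every $q$-compact space is $p$-compact, and $p\lcg q$ if every $q$-compact topological group is $p$-compact. The smallest $q$-compact subspace of $\bw$ containing $\w$ is denoted $\beta_q\w$.
\end{definition}

Next we recall the order of Kihara and Ng, in the case of ultrafilters. A \emph{partial continuous function} $\Phi$ from $\w^\w$ to $\w$ is given by assigning values in $\w$ to the members of an antichain in $\w^{<\w}$. A finite or infinite string extending a member of the antichain receives the same value. For finite $\sigma$, we write $\Phi(\sigma){\downarrow}$ if $\sigma$ receives a value.

\begin{definition}[\cite{KN1,KN2}]
A non-empty tree $T\subseteq\w^{<\w}$ is \emph{$q$-branching} if, for each $\sigma\in T$, we have $\sigma\fr n\in T$ for $q$-many $n$. Its set of infinite paths is $[T]$. For $p\in\bw$, we say that $\Phi$ \emph{witnesses} $p\glt q$ if for every $A\in p$ there is a $q$-branching tree $T$ with $[T]\subseteq\dom\Phi$ and $\Phi[T]\subseteq A$.
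\end{definition}

Both $\lc$ and $\glt$ have known descriptions by iterated Fubini powers (\cite{GF93} and \cite[Theorem A]{KN1}), so the following is to be expected. We give a direct proof.

\begin{proposition}\label{prop:same}
For $p,q\in\ws$, the following are equivalent:
$$\text{\rm(i) } p\lc q\,,\qquad \text{\rm(ii) } p\in\beta_q\w\,,\qquad \text{\rm(iii) } p\glt q\,.$$
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). The space $\beta_q\w$ is $p$-compact, and $p=\ulim{p}{n}n$.

(ii)$\Rightarrow$(i). Let $Y$ be $q$-compact, and extend a given $f\colon\w\to Y$ to a continuous $\bar f\colon\bw\to\beta Y$. Then $\bar f^{-1}[Y]$ is $q$-compact and contains $\w$, so it contains $p$. Hence $\ulim{p}{n}f(n)=\bar f(p)\in Y$.

(ii)$\Rightarrow$(iii). Constant functions witness $n\glt q$ for $n\in\w$. If $\Phi_n$ witnesses $r_n\glt q$ for each $n$, then $\Phi(n\fr b):=\Phi_n(b)$ witnesses $\ulim{q}{n}r_n\glt q$. So $\{r\in\bw\mid r\glt q\}$ contains $\beta_q\w$.

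(iii)$\Rightarrow$(ii). Given a witness $\Phi$, assign points $r_\sigma\in\beta_q\w$ to nodes by transfinite recursion. Start with $r_\sigma:=\Phi(\sigma)$ when $\Phi(\sigma){\downarrow}$. Once $q$-many successors of an unassigned node $\sigma$ have been assigned, let $r_\sigma$ be the $q$-limit of their points.

A node that is never assigned has $q$-many successors that are never assigned. So the root is assigned, since otherwise every $q$-branching tree would have a path outside $\dom\Phi$. Given $A\in p$ and a tree $T$ for $A$, induction on the stage of assignment gives $A\in r_\sigma$ for each assigned $\sigma\in T$. Hence $p=r_\emptyset$.
\end{proof}

Two standard observations will be useful.

\begin{observation}[Countable joins]\label{obs:join}
For each non-empty countable $R\subseteq\ws$ there is $\bigvee R\in\ws$ such that a space is $\bigvee R$-compact iff it is $r$-compact for all $r\in R$.
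\end{observation}
\begin{proof}
Write $R=\{r_n\mid n\in\w\}$. Declare $A\subseteq\w^{<\w}$ to be in $\bigvee R$ if for $r_0$-many $n$, for $r_0$-many $k_0$, \dots, for $r_n$-many $k_n$, we have $(k_0,\dots,k_n)\in A$. A limit along $\bigvee R$, computed in a compactification, is the corresponding iterated limit along members of $R$. This gives one direction. For the other, the $i$-th coordinate map sends $\bigvee R$ to $r_i$, so $r_i\lrk\bigvee R$.
\end{proof}

\begin{observation}\label{obs:puncture}
Let $p$ be a weak P-point and $q\in\ws$, with $p\not\lrk q$. Then $\bw\setminus\{p\}$ is $q$-compact but not $p$-compact.
\end{observation}
\begin{proof}
Suppose $p=\ulim{q}{n}z_n$ with all $z_n\neq p$. If $q$-many $z_n$ lie in $\w$, then $p\lrk q$. If $q$-many lie in $\ws$, then $p$ is not a weak P-point. So $\bw\setminus\{p\}$ is $q$-compact. It omits the $p$-limit of the sequence $(n)_{n\in\w}$.
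\end{proof}

\subsection{Separation Lemmas}

Here is the labelling of \cite[\S5]{KN1} and \cite[\S1.3]{KN2}, specialised to an ultrafilter $q\in\ws$.

\begin{definition}[Labels]
Given $\Phi$, label nodes by transfinite recursion. Start with $\nu(\sigma):=\Phi(\sigma)$ when $\Phi(\sigma){\downarrow}$. An unlabelled node receives the label $c\in\w$ once $q$-many of its successors have label $c$. Nodes that never receive a label get $\nu(\sigma):=\bot$.

A node $\sigma$ is \emph{critical} if $\nu(\sigma)=\bot$ but $\nu(\sigma\fr n)\in\w$ for $q$-many $n$. In that case, let $g_\sigma(n):=\nu(\sigma\fr n)$ when this is a number, and $g_\sigma(n):=0$ otherwise.
\end{definition}

Each $g_\sigma(q)$ is non-principal, since otherwise $\sigma$ would have received a numerical label.

\begin{lemma}[{\cite[Lemmas 5.10 and 5.11]{KN1}}]\label{lem:KN}
Let $T$ be $q$-branching, with $[T]\subseteq\dom\Phi$.
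\begin{enumerate}[label=(\roman*)]
\item If $\sigma\in T$ and $\nu(\sigma)=c\in\w$, then $c\in\Phi[T]$.
\item If $\nu(\emptyset)=\bot$, then $T$ contains a critical node.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\Phi(\sigma){\downarrow}$, take any path of $T$ through $\sigma$. Otherwise some successor of $\sigma$ in $T$ received the label $c$ at an earlier stage, and we apply induction.

(ii) If not, each node of $T$ labelled $\bot$ has a successor in $T$ labelled $\bot$. This yields a path of $T$ outside $\dom\Phi$.
\end{proof}

The next lemma is the form in which we use the labelling. Its last clause is essentially Garc\'{\i}a-Ferreira's observation that a weak P-point below $q$ in $\lc$ is below $q$ in $\lrk$.

\begin{lemma}\label{lem:sep}
Let $q\in\ws$ and $\calB\subseteq\ws$. Suppose that every non-principal image $g(q)$ lies in $[\calB]_\w$. Then every $r\in\ws$ with $r\lc q$ lies in $[\calB]_\w$. In particular, no weak P-point outside $\calB$ is $\lc q$.
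\end{lemma}
\begin{proof}
By Proposition~\ref{prop:same}, some $\Phi$ witnesses $r\glt q$. The root cannot have a label $c\in\w$, by Lemma~\ref{lem:KN}(i) applied to a tree for $\w\setminus\{c\}\in r$.

Let $A\in r$, and let $T$ be a tree for $A$. By Lemma~\ref{lem:KN}(ii), $T$ has a critical node $\sigma$. For $q$-many $n$, the node $\sigma\fr n$ lies in $T$ and has a numerical label, which is in $A$ by Lemma~\ref{lem:KN}(i). So $A\in g_\sigma(q)$. This shows that
$$r\in\cl\{g_\sigma(q)\mid\sigma\text{ is critical}\}\,,$$
which is the closure of a countable subset of $[\calB]_\w$.
\end{proof}

\section{Separating the Two Orders}\label{sec:sep}

In this section we prove Theorems~\ref{mthm:A} and~\ref{mthm:B}. The plan is as follows. In a group, a limit of generators along $p$ can be recomputed as a limit of \emph{words} along any ultrafilter that converges to the same point of the Bohr compactification. So we look for a way of reaching every point of a compact group by an ultrafilter with few Comfort predecessors.

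Until the end of Proposition~\ref{prop:lift}, fix an infinite compact group $K$ and a map $\iota\colon\w\to K$ with dense image.

\begin{construction}\label{cons:X}
Proceed in stages.
\begin{itemize}
\item Put $\pi(x):=\ulim{x}{n}\iota(n)$ for $x\in\ws$. This map is continuous. It is onto $K$: since $K$ has no isolated points, $\iota^{-1}[V]$ is infinite for every non-empty open $V\subseteq K$.
\item By compactness and Zorn's Lemma, choose a minimal closed $X\subseteq\ws$ with $\pi[X]=K$. From now on $\pi$ denotes the restriction to $X$.
\item Choose a countable $D\subseteq X$ with $\pi[D]=\iota[\w]$, and set
$$\calB_0:=\{g(d)\mid g\colon\w\to\w,\ d\in D\}\cap\ws\,.$$
Thus $|\calB_0|\leq\cont$.
\end{itemize}
\end{construction}

Minimality is used in the following way.

\begin{observation}\label{obs:irr}
The set $D$ is dense in $X$. For open $V\subseteq X$, the set $V^\sharp:=K\setminus\pi[X\setminus V]$ is open, and $\pi^{-1}[V^\sharp]$ is a dense subset of $V$.
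\end{observation}
\begin{proof}
The closure of $D$ maps onto $K$, so it equals $X$. Clearly $V^\sharp$ is open and $\pi^{-1}[V^\sharp]\subseteq V$. If $V'\subseteq V$ is open and non-empty, then $(V')^\sharp\neq\emptyset$ by minimality. So $\pi^{-1}[(V')^\sharp]$ is a non-empty subset of $V'\cap\pi^{-1}[V^\sharp]$.
\end{proof}

We now label all points of $X$ at once. The map $g$ below should be thought of as the list of successor labels at a node.

\begin{definition}\label{def:Xlabel}
Let $g\colon\w\to\w$. A point $x\in X$ has \emph{$g$-label} $c\in\w$ if $g(n)=c$ for $x$-many $n$. The points with $g$-label $c$ form a clopen set $X^g_c\subseteq X$. A point with no $g$-label is \emph{$g$-critical}; equivalently, $g(x)\in\ws$.
\end{definition}

An open set of critical points presents only countably many obstructions.

\begin{observation}\label{obs:crit}
If $V\subseteq X$ is open and consists of $g$-critical points, then $g(x)\in[\calB_0]_\w$ for all $x\in\cl V$.
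\end{observation}
\begin{proof}
We have $x\in\cl(D\cap V)$. So $g(x)$ is in the closure of $\{g(d)\mid d\in D\cap V\}$, a countable subset of $\calB_0$.
\end{proof}

The remaining danger is that $x$ is a limit of labelled points, so that $g(x)$ is a limit of labels. Arbitrary points of $X$ can produce $2^\cont$ ultrafilters in this way. We therefore choose one point in each fibre of $\pi$ with care.

\begin{construction}\label{cons:lift}
Let $\frU$ be a maximal family of open subsets of $K$ that has the finite intersection property and contains all open neighbourhoods of the identity. By maximality, $\frU$ is closed under finite intersections, and an open set belongs to $\frU$ iff it meets every member of $\frU$. Hence, for open $U,U'\subseteq K$:
\begin{enumerate}[label=(\arabic*)]
\item whether $U\in\frU$ depends only on $\cl U$;
\item if $U\cup U'\in\frU$, then $U\in\frU$ or $U'\in\frU$.
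\end{enumerate}
For each $y\in K$, use compactness to choose
$$x_y\in\bigcap_{W\in\frU}\cl\pi^{-1}[yW]\,.$$
Then $\pi(x_y)\in\cl(yW)$ for every open neighbourhood $W$ of the identity, so $\pi(x_y)=y$.

For $g\colon\w\to\w$ and $A\subseteq\w$, put
$$U^g_A:=\bigcup_{c\in A}(X^g_c)^\sharp\,.$$
Call the pair $(g,y)$ \emph{settled} if $y^{-1}U^g_\w\in\frU$.
\end{construction}

\begin{claim}\label{claim:cases}
Let $g\colon\w\to\w$ and $y\in K$.
\begin{enumerate}[label=(\roman*)]
\item If $(g,y)$ is settled, then $g(x_y)=\{A\subseteq\w\mid y^{-1}U^g_A\in\frU\}$.
\item If $(g,y)$ is not settled, then $g(x_y)\in[\calB_0]_\w$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Suppose $y^{-1}U^g_A\in\frU$. Then
$$x_y\in\cl\pi^{-1}[U^g_A]\subseteq\cl\bigcup_{c\in A}X^g_c\subseteq\{x\in X\mid A\in g(x)\}\,,$$
because the last set is closed. So $A\in g(x_y)$. If instead $y^{-1}U^g_A\notin\frU$, then $y^{-1}U^g_{\w\setminus A}\in\frU$ by property (2), and the same argument gives $\w\setminus A\in g(x_y)$.

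(ii) Some $W\in\frU$ satisfies $yW\cap U^g_\w=\emptyset$. For each $c$, the open set $V:=\pi^{-1}[yW]$ is then disjoint from $\pi^{-1}[(X^g_c)^\sharp]$, which is dense in $X^g_c$ by Observation~\ref{obs:irr}. So $V$ is disjoint from every $X^g_c$; that is, $V$ consists of $g$-critical points. Since $x_y\in\cl V$, Observation~\ref{obs:crit} applies.
\end{proof}

The next claim is the reason for using translates of a single $\frU$.

\begin{claim}\label{claim:few}
For each $g\colon\w\to\w$, the set $\{g(x_y)\mid (g,y)\text{ is settled}\}$ has size at most $\cont$.
\end{claim}
\begin{proof}
For each $c\in\w$, take a maximal family of pairwise disjoint non-empty subsets of $(X^g_c)^\sharp$ of the form $\rho^{-1}[V]$ from Fact~\ref{fact:groups}(b). Its union is dense in $(X^g_c)^\sharp$. It is countable, because $K$ is separable.

Let $N$ be the intersection of the kernels of the countably many $\rho$ that appear, as $c$ ranges over $\w$. Then $K/N$ embeds into a countable product of unitary groups, so $|K/N|\leq\cont$. Each of the chosen sets $\rho^{-1}[V]$ is invariant under left translation by $N$. For \emph{every} $A\subseteq\w$, the set $\cl U^g_A$ is the closure of a union of such sets, and so is invariant too.

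Now let $y'=ny$ with $n\in N$. For every $A\subseteq\w$,
$$\cl\big((y')^{-1}U^g_A\big)=y^{-1}n^{-1}\cl U^g_A=y^{-1}\cl U^g_A=\cl\big(y^{-1}U^g_A\big)\,.$$
By property (1) and Claim~\ref{claim:cases}(i), if $(g,y)$ is settled then so is $(g,y')$, and $g(x_{y'})=g(x_y)$. So each coset of $N$ contributes at most one value.
\end{proof}

\begin{proposition}\label{prop:lift}
There is $\calB\subseteq\ws$ of size at most $\cont$ such that, for every $y\in K$, there is $q\in\ws$ with
$$\ulim{q}{n}\iota(n)=y\qquad\text{and}\qquad\{r\in\ws\mid r\lc q\}\subseteq[\calB]_\w\,.$$
\end{proposition}
\begin{proof}
Let $\calB$ consist of $\calB_0$ together with all non-principal $g(x_y)$ for settled pairs $(g,y)$. There are $\cont$ maps $g$, so $|\calB|\leq\cont$ by Claim~\ref{claim:few}. Given $y$, put $q:=x_y$. By Claim~\ref{claim:cases}, every non-principal image of $q$ lies in $[\calB]_\w$. Now apply Lemma~\ref{lem:sep}.
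\end{proof}

It remains to choose the group $K$.

\begin{theorem}\label{thm:main}
There is $\calB\subseteq\ws$ of size at most $\cont$ such that, for every $P\subseteq\ws$ of size at most $\cont$, some $q\in\ws$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $p\lcg q$ for every $p\in P$;
\item $\{r\in\ws\mid r\lc q\}\subseteq[\calB]_\w$.
\end{enumerate}
In particular, for every weak P-point $p\notin\calB$ there is $q$ such that every $q$-compact group is $p$-compact, while the space $\bw\setminus\{p\}$ is $q$-compact and not $p$-compact.
\end{theorem}
\begin{proof}
\underline{Setup.} Let $F$ be the discrete free group on generators $a_0,a_1,\dots$, and let $j\colon F\to bF$ be its Bohr compactification. By Fact~\ref{fact:groups}(d), fix a dense subset $\{w_n\mid n\in\w\}$ of $F^\cont$. Put
$$K:=(bF)^\cont\,,\qquad \iota(n):=\big(j(w_n(\alpha))\big)_{\alpha<\cont}\,.$$
Then $K$ is an infinite compact group and $\iota$ has dense image. Let $\calB$ be given by Proposition~\ref{prop:lift}.

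\smallskip
\noindent\underline{Choice of $q$.} We may assume $P\neq\emptyset$, and write $P=\{p_\alpha\mid\alpha<\cont\}$, allowing repetitions. Define $y\in K$ by
$$y_\alpha:=\ulim{p_\alpha}{n}j(a_n)\,.$$
Let $q$ be given by Proposition~\ref{prop:lift} for this $y$. Then (ii) holds.

\smallskip
\noindent\underline{Verification of (i).} Let $H$ be a $q$-compact group, let $(h_n)_{n\in\w}$ be a sequence in $H$, and let $\alpha<\cont$. Since $H$ is countably compact, it is a subgroup of a compact group $\widehat H$ by Fact~\ref{fact:groups}(a). Let $\varphi\colon F\to H$ be the homomorphism with $\varphi(a_n)=h_n$, and let $\bar\varphi\colon bF\to\widehat H$ be as in Fact~\ref{fact:groups}(c). Computing in $\widehat H$,
$$\ulim{p_\alpha}{n}h_n=\bar\varphi(y_\alpha)=\bar\varphi\Big(\ulim{q}{n}j(w_n(\alpha))\Big)=\ulim{q}{n}\varphi(w_n(\alpha))\,.$$
The right-hand side is the $q$-limit of a sequence in $H$, so it lies in $H$. Thus $H$ is $p_\alpha$-compact.

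\smallskip
For the last assertion, take $P=\{p\}$. As $p$ is a weak P-point outside $\calB$, item (ii) gives $p\not\lc q$, hence $p\not\lrk q$. Observation~\ref{obs:puncture} finishes the proof.
\end{proof}

By Fact~\ref{fact:wp}, there are $2^\cont$ weak P-points outside $\calB$. This completes the proof of Theorem~\ref{mthm:A}.

\begin{conclusion}
The Comfort group order is strictly coarser than the Comfort order.
\end{conclusion}

We turn to the size of the gap, beginning with an upper bound.

\begin{observation}
Each $q\in\ws$ has at most $\cont$ predecessors in $\lcg$.
\end{observation}
\begin{proof}
In the compact group $2^{\mathcal P(\w)}$, let $e_n(A)=1$ iff $n\in A$. Closing $\{e_n\mid n\in\w\}$ under addition and $q$-limits, in $\w_1$ steps, gives a $q$-compact group of size at most $\cont$. If $p\lcg q$, this group contains $\ulim{p}{n}e_n$, which is the characteristic function of $p$.
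\end{proof}

\begin{theorem}\label{thm:embed}
There are ultrafilters $q_E\in\ws$, indexed by the countable sets $E\subseteq\cont$, which are all $\lcg$-equivalent and satisfy
$$q_E\lc q_{E'}\iff E\subseteq E'\,.$$
\end{theorem}
\begin{proof}
Take $\calB$ from Theorem~\ref{thm:main}. By Fact~\ref{fact:wp}, choose pairwise $\lrk$-incomparable weak P-points $p_\alpha\notin\calB$, for $\alpha<\cont$. Let $q$ be given by Theorem~\ref{thm:main} for $P=\{p_\alpha\mid\alpha<\cont\}$. Using Observation~\ref{obs:join}, set
$$q_E:=\bigvee\big(\{q\}\cup\{p_\alpha\mid\alpha\in E\}\big)\,.$$
A $q$-compact group is $p_\alpha$-compact for all $\alpha$. Hence a group is $q_E$-compact iff it is $q$-compact, and all the $q_E$ are $\lcg$-equivalent.

Clearly $E\subseteq E'$ implies $q_E\lc q_{E'}$. Conversely, suppose $\alpha\in E\setminus E'$. We have $p_\alpha\not\lrk q$ by Theorem~\ref{thm:main}(ii), and $p_\alpha\not\lrk p_\gamma$ for all $\gamma\in E'$. By Observation~\ref{obs:puncture}, the space $\bw\setminus\{p_\alpha\}$ is $q_{E'}$-compact. It is not $p_\alpha$-compact, so it is not $q_E$-compact.
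\end{proof}

\section{Comfort Types}

\subsection{A Blueprint}

The argument of Section~\ref{sec:sep} can be summarised in four steps.
\begin{enumerate}
\item Fix a separable compact set $X$ of ultrafilters. Each $g\colon\w\to\w$ divides $X$ into labelled and critical points.
\item Over open sets of critical points, the values of $g$ lie in $[\calB_0]_\w$.
\item Select points of $X$ at which the labels can produce only $\cont$ ultrafilters in total.
\item Only then choose a weak P-point, outside all the values collected so far.
\end{enumerate}
Translation invariance was needed only for Step (3). For Theorem~\ref{mthm:C} we must reach the selected point as a limit of ultrafilters of a prescribed Comfort type $\TC(p)$. The obstacle is circularity: $p$ must lie above the weak P-point from Step (4), while the point selected in Step (3) depends on $p$. We avoid this by working over the Cantor set, where labels can be attached to finite strings independently of $p$.

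\subsection{$\TC(p)$ need not be $p$-compact}

\begin{theorem}\label{thm:type}
There is $p_0\in\ws$ such that $\TC(p)$ is not $p$-compact whenever $p_0\lc p$.
\end{theorem}
\begin{proof}
\underline{Setup.} Carry out Construction~\ref{cons:X} for $K=2^\w$ and any $\iota\colon\w\to K$ with dense image. For $s\in2^{<\w}$, let $N_s\subseteq2^\w$ be the set of extensions of $s$, and put $X[s]:=\pi^{-1}[N_s]$. These are non-empty clopen subsets of $X$. By Observation~\ref{obs:irr}, every non-empty open subset of $X[s]$ contains $X[t]$ for some $t$ extending $s$.

Call a subset of $2^{<\w}$ \emph{open dense} if it is closed under extensions and every string has an extension in it. Such sets are closed under finite intersections. Fix an ultrafilter $v$ on $2^{<\w}$ containing all of them; it is non-principal. Put
$$\calB:=\calB_0\cup\big(\{\lambda(v)\mid\lambda\colon2^{<\w}\to\w\}\cap\ws\big)\,.$$
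As $|\calB|\leq\cont$, there is a weak P-point $r\notin\calB$. Define
$$p_0:=\bigvee\big(D\cup\{v,r\}\big)\,,$$
and fix any $p\in\ws$ with $p_0\lc p$.

\smallskip
\noindent\underline{A family in $\TC(p)$.} For $s\in2^{<\w}$ and $n\in\w$, choose $e^s_n\in D\cap X[s\fr0^n\fr1]$. Set
$$d_s:=\ulim{p}{n}e^s_n\in X[s]\,.$$
Each $e^s_n$ is $\lc p$, so it lies in $\beta_p\w$. Hence $d_s\in\beta_p\w$, that is, $d_s\lc p$.

For fixed $s$, the sets $\iota^{-1}[N_{s\fr0^n\fr1}]$ are pairwise disjoint, and the $n$-th one belongs to $e^s_n$. Let $k\colon\w\to\w$ take the value $n$ on the $n$-th set. Then $k(e^s_n)=n$, so $k(d_s)=p$ by continuity. Thus $p\lrk d_s$, and we conclude that $d_s\in\TC(p)$.

\smallskip
\noindent\underline{Labelling.} Put $x:=\ulim{v}{s}d_s$. We show that every non-principal image $g(x)$ lies in $[\calB]_\w$. Given $g$, say that a string $s$ is \emph{labelled by $c$} if $X[s]\subseteq X^g_c$, and \emph{critical} if all points of $X[s]$ are $g$-critical. Both properties pass to extensions. If $s$ is not critical, then some $X[s]\cap X^g_c$ is a non-empty open set, so some extension of $s$ is labelled. Hence the strings that are labelled or critical form an open dense set, and there are two cases.
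\begin{itemize}
\item \textbf{Case 1: $v$-many strings are labelled.} Let $\lambda(s)$ be the label of $s$, or $0$ if there is none. Since $d_s\in X[s]$, we have $g(d_s)=\lambda(s)$ for $v$-many $s$. So $g(x)=\lambda(v)$, which is either principal or in $\calB$.
\item \textbf{Case 2: $v$-many strings are critical.} Let $V$ be the union of the sets $X[s]$ with $s$ critical. Then $x\in\cl V$, so $g(x)\in[\calB_0]_\w$ by Observation~\ref{obs:crit}.
\end{itemize}
By Lemma~\ref{lem:sep}, $r\not\lc x$.

\smallskip
\noindent\underline{Contradiction.} Suppose $\TC(p)$ is $p$-compact. Since $v\lc p$, it is also $v$-compact, and so it contains $x$. Then $r\lc p\lc x$, a contradiction.
\end{proof}

\section{Consequences for Topological Groups}

\subsection{Background}

Countable compactness behaves differently in groups and in spaces. The space $\bw$ is compact and has no non-trivial convergent sequences, whereas every infinite compact group has one. Between compactness and countable compactness, the known picture for groups is as follows.
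\begin{enumerate}
\item An infinite \emph{$\w$-bounded} group, that is, one in which countable sets have compact closure, contains an infinite compact subgroup. So it has a non-trivial convergent sequence.
\item For selective $p$, Garc\'{\i}a-Ferreira, Tomita and Watson \cite{GTW05} built an infinite $p$-compact group without non-trivial convergent sequences.
\item Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS21} built in ZFC an infinite countably compact group without non-trivial convergent sequences. Their work left open whether ZFC gives a $p$-compact example for some $p$.
\end{enumerate}
We do not settle that last question. Theorem~\ref{thm:main} does, however, give information about both ends of this range.

\subsection{Ultrafilters that are strong for groups}

Fix $\calB$ as in Theorem~\ref{thm:main}. Let $M$ be the set of all $q\in\ws$ satisfying item (ii) of that theorem.

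\begin{corollary}
A topological group is $\w$-bounded iff it is $q$-compact for every $q\in M$. On the other hand, there is a separable non-compact space that is $q$-compact for every $q\in M$.
\end{corollary}
\begin{proof}
An $\w$-bounded group is $q$-compact for all $q\in\ws$. Conversely, let $H$ be $q$-compact for all $q\in M$. By Theorem~\ref{thm:main}, $H$ is $p$-compact for all $p\in\ws$. So the closure of a countable subset of $H$, taken in a compactification of $H$, is contained in $H$.

For the second assertion, remove from $\bw$ all weak P-points outside $\calB$. The result is an intersection of subspaces $\bw\setminus\{p\}$, each of which is $q$-compact for all $q\in M$ by Observation~\ref{obs:puncture}.
\end{proof}

A single member of $M$ is already enough to force convergent sequences. In particular, the selectivity assumption in item (2) above cannot simply be dropped.

\begin{theorem}
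There is $q\in M$ such that every infinite $q$-compact group has a non-trivial convergent sequence.
\end{theorem}
\begin{proof}
Let $F$ and $j\colon F\to bF$ be as in the proof of Theorem~\ref{thm:main}. Let $L:=\prod_{d\geq1}U(d)^\w$, a compact metrisable group. There are $\cont$ homomorphisms $\theta\colon F\to L$.

Suppose $\theta$ has infinite image. By Fact~\ref{fact:groups}(e), there is a continuous surjection $\psi\colon2^\kappa\to bF$, and $\bar\theta\circ\psi$ depends on countably many coordinates. So some compact metrisable subset of $2^\kappa$ has infinite image under $\bar\theta\circ\psi$. This yields a convergent sequence $z^\theta_k\to z^\theta_\w$ in $bF$ such that the points $\bar\theta(z^\theta_k)$, for $k<\w$, are distinct. As $bF$ has no isolated points, each $z^\theta_k$ with $k\leq\w$ is the limit of $j$ along some non-principal ultrafilter $u^\theta_k$ on $F$. By Theorem~\ref{thm:main}, choose $q\in M$ with $u^\theta_k\lcg q$ for all such $\theta$ and $k$.

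Let $H$ be an infinite $q$-compact group, contained in a compact group $\widehat H$. Choose a homomorphism $\varphi\colon F\to H$ with infinite image. By Fact~\ref{fact:groups}(b), some continuous homomorphism $\rho\colon\widehat H\to L$ is injective on the countable set $\varphi[F]$. Put $\theta:=\rho\circ\varphi$, so that $\bar\theta=\rho\circ\bar\varphi$. For each $k\leq\w$, the point $\bar\varphi(z^\theta_k)$ is the limit of $\varphi$ along $u^\theta_k$, and therefore lies in $H$. Thus $\bar\varphi(z^\theta_k)\to\bar\varphi(z^\theta_\w)$ in $H$, and the terms are distinct because their images under $\rho$ are.
\end{proof}

\begin{discussion}
In Theorem~\ref{thm:main}, the lower ultrafilter $p$ can be taken to be a weak P-point, but the upper ultrafilter $q$ comes from a separable subset of $\ws$ without isolated points. Our method therefore says little about the case where $q$ is itself combinatorially special.
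\end{discussion}

This leaves the following question.

\begin{problem}
For which $q\in\ws$ does $p\lcg q$ imply $p\lc q$ for every $p\in\ws$? Is there, in ZFC, a weak P-point $q$ for which the implication fails?
\end{problem}

\end{document}
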